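# A short proof of the Higgs branch conjecture for boundary hypertoric vertex superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Ferrari and Möller proved that the boundary vertex superalgebra of an abelian gauge theory with unimodular charge matrix is simple, self-contragredient, of CFT type and quasi-lisse, and that its associated variety is the affine hypertoric variety. We give an elementary proof that uses no sheaves, resolutions, deformations or screening operators. The boson–fermion correspondence and the PBW theorem give an explicit spanning set, from which the associated variety can be read off. The proof works for every integer charge matrix of full rank, and it gives explicit strong generators.

## 1. The theorem

### Definitions

Let $\Delta$ be an integer $r\times N$ matrix of rank $r$. Let $\mathfrak g\subset\mathbb C^N$ be its row space, and put $\Lambda=\{k\in\mathbb Z^N:\Delta k=0\}$. Then $\mathbb C^N=\mathfrak g\oplus\Lambda_{\mathbb C}$ is an orthogonal decomposition for the standard bilinear form.

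The torus $G=(\mathbb C^\times)^r$ acts on $\mathbb C^{2N}$ so that the coordinates $x_j$ and $y_j$ have weights plus and minus the $j$-th column of $\Delta$. Put $\{y_i,x_j\}=\delta_{ij}$ and $\zeta_j=x_jy_j$. The moment map is $\mu=\Delta\zeta$, and the *affine hypertoric variety* is
$$Y=Y_0(\Delta)=\operatorname{Spec}\big(\mathbb C[x,y]/(\mu)\big)^G .$$

Let $F$ be the free-field vertex superalgebra with even generators $x_j,y_j$ and odd generators $\psi_j,\phi_j$, for $1\le j\le N$. They are primary of weight $\frac12$, with contractions
$$y_j(z)x_j(w)\sim\frac1{z-w},\qquad \phi_j(z)\psi_j(w)\sim\frac1{z-w}.$$
For $u$ of weight $s$ we write $u(z)=\sum_n u_nz^{-n-s}$. The usual $n$-th product is written $u_{(n)}v$.

Choose a basis $a_1,\dots,a_r$ of $\mathfrak g$ and put $J_i=\sum_j(a_i)_j(x_jy_j+\psi_j\phi_j)$. Tensor $F$ with $r$ pairs of odd ghosts $b_i,c_i$ of weights $1,0$, and let $C$ be the joint kernel of all $b_{i,0}$ and $J_{i,0}$. The *boundary hypertoric vertex operator superalgebra* [CG; AFM, §3.2] is the relative BRST cohomology
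$$V=V(\Delta)=H^\bullet(C,d),\qquad d=\sum_{i,n}J_{i,n}\,c_{i,-n}.$$
Its conformal vector is the class of the sum of those of $F$ and of the ghosts. The definition does not depend on the basis $a_i$, which we take to be orthonormal.

Zhu's algebra $R_V=V/V_{(-2)}V$ is a Poisson superalgebra with product $u_{(-1)}v$ and bracket $u_{(0)}v$. Its quotient $(R_V)_{\rm red}$ by the nilradical inherits a bracket from the even part. The *associated variety* is $X_V=\operatorname{Spec}(R_V)_{\rm red}$. One calls $V$ *quasi-lisse* if it is finitely strongly generated and $X_V$ has finitely many symplectic leaves [AK].

> **Theorem.** Let $\Delta$ be any integer $r\times N$ matrix of rank $r$.
>
> (a) $X_{V(\Delta)}\cong Y_0(\Delta)$ as Poisson varieties.
>
> (b) $V(\Delta)$ is concentrated in ghost number $0$, and is simple, self-contragredient and of CFT type.
>
> (c) $V(\Delta)$ is finitely strongly generated and quasi-lisse.

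### Previous results

Part (a) is a case of the 3d Higgs branch conjecture of Beem and Ferrari, who treated $\Delta=(1,1)$ [BF]. Ferrari and Suter proved it for $\Delta=(1,\dots,1)$ [FS]. Arakawa, Dai and Song proved analogues for the gauge groups $SL_n$, $Sp_{2n}$ and $SO_n$ [ADS].

For unimodular $\Delta$, the Theorem is the main result of Arakawa, Ferrari and Möller [AFM]. Theirs is the only proof in that generality known to me. It has four stages.

1. Screening operators and Voronov's vanishing theorem decompose $V$ into modules over singlet and Heisenberg algebras.
2. A sheaf of $\hbar$-adic vertex superalgebras on a symplectic resolution of $Y$ gives a map $R_V\to\mathbb C[Y]$.
3. Kuwabara's sheaf-theoretic results on an auxiliary vertex algebra [Ku] bound $(R_V)_{\rm red}$ in terms of the universal Poisson deformation.
4. Nilpotency of the conformal vector and a theorem on Poisson centres remove the deformation parameters.

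They obtain self-duality from graded unitarity, and finiteness of leaves from Kaledin's theorem.

### What is new

The proof below uses none of these tools. Besides Wick's theorem, the PBW theorem and Gordan's lemma, its inputs are the two textbook facts in §2. It rests on the spanning set of Proposition 3. After nilpotent elements are discarded, this set matches the standard decomposition of $\mathbb C[Y]$ into weight spaces. The proof also removes the unimodularity hypothesis and gives an explicit finite set of strong generators.

A separate theorem of [AFM] identifies $V(\Delta)$ with the global sections of their sheaf. We neither use nor reprove it.

Several ingredients are known, and we prove them anyway. Lemma 1 is a form of the super boson–fermion correspondence of Kac and van de Leur [KL]. Lemma 2 is the standard "quartet" cancellation in BRST cohomology [KO]; for similar descriptions by commutants see [BF, §2.2] and [CDS]. Current algebras of $\mathfrak{gl}(1|1)$ type appear in this setting in [CG, BCDN]. Nilpotency of the fermionic currents in $R_V$ is used in [BF, FS, AFM].

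## 2. Currents and two classical facts

For each $j$, consider the weight-one fields
$$h_j=x_jy_j+\psi_j\phi_j,\qquad \tau_j=\psi_j\phi_j,\qquad e_j=x_j\phi_j,\qquad f_j=\psi_jy_j .$$
Fields with different $j$ supercommute. For a fixed $j$, which we suppress, Wick's theorem gives the following nonzero supercommutators of modes:
$$\begin{gathered}
{}[\tau_m,\tau_n]=[h_m,\tau_n]=m\delta_{m+n,0},\qquad [e_m,f_n]=h_{m+n}-m\delta_{m+n,0},\\
[\tau_m,e_n]=-e_{m+n},\qquad [\tau_m,f_n]=f_{m+n}.
\end{gathered}\tag{1}$$
This is affine $\mathfrak{gl}(1|1)$. Let $\mathfrak a$ be the span of these $4N$ fields, and let $\mathfrak a_-$ be the Lie superalgebra of their negative modes. For $v\in\mathbb C^N$ put $h^v=\sum v_jh_j$ and $\tau^v=\sum v_j\tau_j$. Thus $J_i=h^{a_i}$, and we put $t_i=\tau^{a_i}$.

For $k\in\mathbb Z^N$, let $F_k$ be the subspace of *charge* $k$, on which each $h_{j,0}$ acts by $k_j$. The operator $h_{j,0}$ counts $x_j,\psi_j$ with sign $+$ and $y_j,\phi_j$ with sign $-$. The joint kernel of the $J_{i,0}$ is $F^G=\bigoplus_{k\in\Lambda}F_k$.

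Let $T_k$ be the subspace of lowest conformal weight in $F_k$. It contains
$$W^k=\prod_{k_j>0}x_j^{k_j}\prod_{k_j<0}y_j^{-k_j}.$$
A basis of $T_k$ is obtained from $W^k$ as follows: choose a subset of $\{j:k_j\neq0\}$, and for each $j$ in it replace one factor $x_j$ by $\psi_j$, or one factor $y_j$ by $\phi_j$. We call these basis vectors *top monomials*. The free fields occurring in $T_k$ have no contractions with one another.

We use two classical facts.

**(A) Algebraic Stone–von Neumann theorem** [FLM, Theorem 1.7.3]. Let $\mathfrak h$ be a finite-dimensional space with a nondegenerate symmetric form. Suppose operators $\alpha_n$ ($\alpha\in\mathfrak h$, $n\ne0$) of degree $-n$ act on a graded space whose degrees are bounded below, with $[\alpha_m,\beta_n]=m(\alpha,\beta)\delta_{m+n,0}$. Then that space is the tensor product of the polynomial algebra on the negative modes with the joint kernel of the positive modes.

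**(B) Boson–fermion correspondence** [Ka, §§5.1, 5.2, 5.4]. In the Fock space of one pair $\psi,\phi$, each eigenspace $E_n$ of $\tau_0$ ($n\in\mathbb Z$) is irreducible under the modes of $\tau$. For $v\in\mathbb Z^N$, the suitably normalised lowest-weight vectors $\Gamma^v\in E_{v_1}\otimes\dots\otimes E_{v_N}$ satisfy
$$\Gamma^v(z)\,\Gamma^{-v}=\pm z^{-v\cdot v}\exp\Big(\sum_{n>0}\tau^v_{-n}\frac{z^n}{n}\Big)\mathbf 1. \tag{2}$$

## 3. A spanning set

**Lemma 1.** $F_k=U(\mathfrak a_-)\,T_k$ for every $k\in\mathbb Z^N$.

*Proof.* Call the right side $K$. The positive modes of $\mathfrak a$ kill $T_k$ and the zero modes preserve it. Hence $K$ is stable under all modes of $\mathfrak a$.

Fix $j$ and suppress it. Write $F=F'\otimes\bigoplus_nE_n$, where the second factor is the Fock space of $\psi,\phi$. By (B), the $E_n$ are pairwise non-isomorphic irreducible modules for the modes of $\tau$. By Schur's lemma, $K=\bigoplus_nK_n\otimes E_n$ for some subspaces $K_n\subset F'$. Each operator $\psi_p\phi_q$, with $p,q\in\mathbb Z+\frac12$, preserves every $E_n$, so it preserves $K$. Now
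$$[e_0,\psi_p\phi_q]=x_p\phi_q,\qquad [f_0,\psi_p\phi_q]=-\psi_py_q,\qquad [f_0,x_p\phi_q]=\psi_p\phi_q+x_py_q .$$
So $K$ is stable under every $u_pv_q$ with $u\in\{x_j,\psi_j\}$ and $v\in\{y_j,\phi_j\}$, for every $j$.

Let $A$ be the algebra generated by all free-field modes. The products $u_pv_q$ generate its charge-zero part $A_0$. Indeed, reordering a word of charge zero into such pairs changes it only by a sign and by shorter words of charge zero. The Fock module $F$ is irreducible over $A$, so $F=AW^k$. Therefore $F_k=A_0W^k\subset K$. ∎

Define
$$Z=\{u\in F: J_{i,n}u=0\text{ for all }i\text{ and all }n\ge0\},\qquad I=\sum_{i,\ n>0}J_{i,-n}Z .$$
The commutant $Z$ is a vertex subalgebra of $F$. The $J_i$ are central in $Z$, and $I$ is the ideal they generate. Let $P$ be the polynomial algebra on the $t_{i,-n}$ with $n>0$.

**Lemma 2.**

1. The multiplication map $P\otimes Z\to F^G$ is bijective.
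2. $Z\cap\sum_{i,\,n>0}J_{i,-n}F^G=I$.
3. The map $u\mapsto u\otimes\mathbf 1$ induces an isomorphism of vertex superalgebras $Z/I\cong V$.

*Proof.* By (1), the pairs $J_i,t_i$ are mutually orthogonal Heisenberg fields. Each pair has the nondegenerate Gram matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. By (A),
$$F^G=\mathbb C[J_{i,-n},t_{i,-n}]_{n>0}\otimes\Omega,$$
where $\Omega$ is the joint kernel of their positive modes. For $n>0$, the operator $J_{i,n}$ acts as $n\,\partial/\partial t_{i,-n}$. Hence
$$Z=\mathbb C[J_{i,-n}]_{n>0}\otimes\Omega=\Omega\oplus I,$$
which gives 1 and 2.

The relative complex is $C=B\otimes\Omega$, where $B$ is the free supercommutative algebra on $J_{i,-n},t_{i,-n},b_{i,-n},c_{i,-n}$ with $n>0$. The differential acts only on $B$, as the odd derivation
$$t_{i,-n}\mapsto n\,c_{i,-n},\qquad b_{i,-n}\mapsto J_{i,-n},$$
which kills the other generators. Let $\kappa$ be the odd derivation with $c_{i,-n}\mapsto t_{i,-n}/n$ and $J_{i,-n}\mapsto b_{i,-n}$, also killing the other generators. Then $d\kappa+\kappa d$ multiplies each monomial of $B$ by its degree. So $H^\bullet(C,d)=\Omega$.

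The subalgebra $Z\otimes\mathbf 1$ consists of cocycles, and $I\otimes\mathbf 1$ consists of coboundaries. Since $Z=\Omega\oplus I$, this gives 3. ∎

Let $\mathfrak s\subset\mathfrak a$ be the span of all $e_j,f_j,h_j$ and of the $\tau^v$ with $v\in\Lambda$. Its negative modes form a subalgebra $\mathfrak s_-$ of $\mathfrak a_-$.

**Proposition 3.** $Z=\bigoplus_{k\in\Lambda}U(\mathfrak s_-)\,T_k$.

*Proof.* Call the right side $Z'$. The $J_{i,n}$ with $n\ge0$ kill $T_k$ for $k\in\Lambda$. They commute with $\mathfrak s_-$ by (1), because $\mathfrak g\perp\Lambda$. So $Z'\subset Z$.

Since $\mathfrak a=\langle t_1,\dots,t_r\rangle\oplus\mathfrak s$, Lemma 1 and the PBW theorem give $F^G=PZ'$. But $F^G=P\otimes Z$ by Lemma 2. Hence $Z'=Z$. ∎

## 4. The associated variety: proof of (a)

**The ring $\mathbb C[Y]$.** Every monomial in $x,y$ is uniquely a monomial in $\zeta$ times some $W^k$. The components of $\mu$ are linear forms in $\zeta$ that cut out $\Lambda_{\mathbb C}$. This gives the standard decomposition (compare [Na])
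$$\mathbb C[Y]=\bigoplus_{k\in\Lambda}\mathbb C[\Lambda_{\mathbb C}]\,W^k,\qquad \mathbb C[\Lambda_{\mathbb C}]=\mathbb C[\zeta]/(a\cdot\zeta:a\in\mathfrak g), \tag{3}$$
in which each summand is free of rank one.

This ring is a domain. Indeed, $W^kW^l$ equals $W^{k+l}$ times a monomial in those $\zeta_j$ with $k_jl_j<0$. Each such $\zeta_j$ is nonzero on $\Lambda_{\mathbb C}$, since it takes the value $k_j$ at $k$. So products of nonzero homogeneous elements are nonzero. For general elements, compare leading terms in the lexicographic order on $\Lambda$.

Put $R=(R_V)_{\rm red}$, and identify $V$ with $Z/I$.

**A Poisson map $\pi:R\to\mathbb C[Y]$.** We have $R_F=\mathbb C[x,y]\otimes\bigwedge[\psi,\phi]$. Setting the fermions to zero is an algebra homomorphism $R_F\to\mathbb C[x,y]$. It respects brackets of even elements, because the derivative of an even element with respect to a fermion is odd and so maps to zero.

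The composite $R_Z\to R_F\to\mathbb C[x,y]$ takes values in the $G$-invariants, and it sends the image of $I$ into the ideal $(\mu)$. So it induces a map $R_V\to\mathbb C[Y]$. As $\mathbb C[Y]$ is reduced, we obtain a Poisson homomorphism
$$\pi:R\to\mathbb C[Y],\qquad \pi(h_j)=\zeta_j,\quad \pi(W^k)=W^k .$$

**The inverse map.** For $s\in\mathfrak s$ and $n\ge2$, the space $s_{-n}V$ vanishes in $R_V$. By Proposition 3, $R_V$ is therefore spanned by products of elements of $\mathfrak s$ with one top monomial of charge in $\Lambda$. Three kinds of factors are nilpotent.

* The elements $e_j$ and $f_j$ are odd.
* A top monomial $w$ that contains a fermion satisfies $w_{(-1)}w=0$, since there are no contractions and the fermion is repeated.
* Let $v\in\Lambda$ and $m=v\cdot v$. The vectors $\Gamma^{\pm v}$ have charge $\pm v\in\Lambda$ and are killed by the positive modes of all $h_j$, so they lie in $Z$. The coefficient of $z^1$ in (2) gives, in $R_V$,
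$$0=\Gamma^v_{(-2)}\Gamma^{-v}=\pm\frac{(\tau^v)^{m+1}}{(m+1)!}.$$

Hence $R$ is spanned by the elements $p(h_1,\dots,h_N)\,W^k$, where $p$ is a polynomial and $k\in\Lambda$. Moreover, $h^a\in I$ for $a\in\mathfrak g$. By (3), the rule
$$\sigma\big(p(\zeta)W^k\big)=p(h)W^k$$
is a well-defined surjective linear map $\mathbb C[Y]\to R$. It satisfies $\pi\sigma=\mathrm{id}$. So $\sigma$ is bijective, and $\pi$ is an isomorphism of Poisson algebras. ∎

## 5. Simplicity and self-duality: proof of (b)

By Lemma 2, $V=Z/I$ lies in ghost number $0$. The operators $L_0$ and $L_1$ of $F$ preserve $Z$, because the $J_i$ are primary of weight one. They induce the operators $L_0$ and $L_1$ of $V$, because the ghost contributions kill the ghost vacuum. So $V$ is $\frac12\mathbb Z_{\ge0}$-graded with finite-dimensional weight spaces. Its weight-zero space is $\mathbb C\mathbf 1$, since $I$ has only positive weights. Thus $V$ is of CFT type.

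The rest is the usual argument with invariant forms (compare [Li]). Being self-contragredient means having a nondegenerate bilinear form with
$$\big(a(z)u,v\big)=(-1)^{|a||u|}\Big(u,\big(e^{zL_1}e^{\pi \mathrm iL_0}z^{-2L_0}a\big)(z^{-1})\,v\Big). \tag{4}$$

The free-field algebra $F$ has such a form. Indeed, the weight-zero vector of its contragredient module is killed by all positive free-field modes. This gives a nonzero module map from $F$ to that module. The map is bijective, because $F$ is irreducible and the graded dimensions agree.

By (4), the adjoint of $h_{j,n}$ is $-h_{j,-n}$. So the form pairs $F_k$ with $F_{-k}$ and is nondegenerate on $F^G$. Inside $F^G$, the subspace $Z$ is the orthogonal complement of $D=\sum_{i,\,n>0}J_{i,-n}F^G$. Weight spaces are finite-dimensional, so $Z^\perp=D$. The radical of the form on $Z$ is therefore $Z\cap D$, which equals $I$ by Lemma 2. Thus the form descends to a nondegenerate form on $V$. It satisfies (4), so $V$ is self-contragredient.

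A proper ideal $K\subset V$ is $L_0$-graded and does not contain $\mathbf 1$, so $(\mathbf 1,K)=0$. By (4) with $u=\mathbf 1$, it follows that $(V,K)=0$. Hence $K=0$, and $V$ is simple. ∎

## 6. Finiteness: proof of (c)

**Strong generators.** Let $\mathcal G$ be the set of nonzero $k\in\Lambda$ that are not the sum of two nonzero elements of $\Lambda$ lying in a common closed orthant. This is the *Graver basis* of $\Delta$, and it is finite by Gordan's lemma. By induction on $\sum|k_j|$, every $k\in\Lambda$ is a sum of elements of $\mathcal G$ lying in a common closed orthant.

If $k$ and $l$ lie in a common closed orthant, there are no contractions between $T_k$ and $T_l$. Every top monomial of charge $k+l$ is then $\pm u_{(-1)}v$ for top monomials $u\in T_k$ and $v\in T_l$. With Proposition 3, this proves:

> $V(\Delta)$ is strongly generated by the $(4N-2r)$-dimensional space of currents $\mathfrak s/\langle J_1,\dots,J_r\rangle$ together with the top monomials whose charge lies in $\mathcal G$.

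**Symplectic leaves.** Divide $\mathbb C^{2N}$ into $4^N$ strata according to which coordinates vanish. The quotient map $\mu^{-1}(0)\to Y$ is surjective. So it suffices to show, for each stratum $O$, that $O_0=O\cap\mu^{-1}(0)$ maps into a single leaf. Assume that $O_0$ is nonempty.

Let $S$ be the set of $j$ with $\zeta_j\ne0$ on $O$. The map $\zeta:O\to(\mathbb C^\times)^S$ is a trivial fibration. Its fibres are the orbits of the torus $(\mathbb C^\times)^N$ generated by the Hamiltonian flows of $\zeta_1,\dots,\zeta_N$. The set $O_0$ is the preimage of a Zariski open subset of the vector space $\Lambda_{\mathbb C}\cap\mathbb C^S$, so it is a connected manifold.

That vector space is spanned by the $k\in\Lambda$ supported in $S$. For such $k$, the function $W^k$ vanishes nowhere on $O$, and its Hamiltonian flow changes only the coordinates indexed by $S$. Since $\{\zeta_j,W^k\}=k_jW^k$, this flow moves $\zeta$ with nonzero speed along the direction $k$.

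Thus the Hamiltonian vector fields of the $\zeta_j$ and of these $W^k$ are tangent to $O_0$ and span all its tangent spaces. Any two points of $O_0$ are therefore joined by a chain of their integral curves. The functions are $G$-invariant, so these curves project to Hamiltonian integral curves in $Y$, and each such curve stays in one leaf. Hence $Y$ has at most $4^N$ leaves, and $V$ is quasi-lisse by (a). ∎

**A non-unimodular example.** Let $\Delta=(p,q)$, with $p,q$ coprime positive integers, not both $1$. Then $\mathcal G=\{\pm(q,-p)\}$. So $V(\Delta)$ is strongly generated by six currents and eight fields of weight $(p+q)/2$. Its associated variety is the Kleinian singularity $uv=w^{p+q}$.
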